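\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmann}{Theorem}
\newtheorem*{defann}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
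\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\rprod}{{\textstyle\prod}'}
\newcommand{\step}[1]{\textit{(Step #1)}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Locally compact vector spaces over any field]{The automorphic side of
the $K$-theoretic Artin symbol over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-theory of locally compact vector spaces over every field.
Arndt and Braunling had treated finite fields, number fields and, under a
continuity assumption, $p$-adic fields. For algebraic extensions of finite
fields the answer is a suspended inverse limit along transfer maps. For all
other fields it is built from the dense embeddings into local fields, and
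principal id\`eles are divided out only if the field is global.
\end{abstract}
\maketitle

This article determines the spectrum $K(\LCA_F)$ for every field $F$. Here $F$
carries the discrete topology, $\LCA_F$ is the exact category of locally compact
$F$-vector spaces, and $K$ is non-connective $K$-theory. The interest in this
spectrum comes from Clausen's homotopical Artin map \cite{Cla}, whose source,
the \emph{automorphic side}, is the $K$-theory of locally compact modules.
Arndt and Braunling \cite{AB} computed it for three kinds of fields, and in
degree one they found the groups of class field theory:
\[
\begin{array}{cl}
\bZ & \text{for a finite field,}\\
F^{\times} & \text{for a $p$-adic field,}\\
\bA_F^{\times}/F^{\times} & \text{for a number field.}
\end{array}
\]
In the second case they admit only spaces whose scalar action is continuous for
the $p$-adic topology. They also suggest that $K(\LCA_F)$ might be the correct
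automorphic side for much more general fields.

Braunling, Henrard and van Roosmalen \cite{BHR} extended the number field case
to finite-dimensional semisimple $\bQ$-algebras, and Matsukawa \cite{Mat}
compares a division algebra over a number field with its centre. Rings of
integers and $S$-integers are treated in \cite{Bra17,Bra23}. These results stay
within finite dimension over $\bQ$. Clausen announces the id\`ele class group
for all global fields, for a variant of $\LCA_F$ built from second countable
groups.

We remove all restrictions on the field. If $F$ is not algebraic over a finite
field, call $V\in\LCA_F$ an \emph{adelic block} if it has no non-zero compact
subspace and no proper open subspace. These objects form an exact category
$\LCA_{F,ab}$, which for number fields is the one introduced in \cite{AB}.

\begin{thmann}
Let $F$ be any field.
\begin{enumerate}
\item If $F$ is algebraic over $\bF_p$, then
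$K(\LCA_F)\simeq\Sigma\varprojlim_{F'}K(F')$, where $F'$ runs over the finite
subfields and the transition maps are the transfers.
\item If $F$ is a global field of any characteristic, there is a fiber sequence
\[K(F)\longrightarrow K(\LCA_{F,ab})\longrightarrow K(\LCA_F).\]
\item In all other cases $K(\LCA_{F,ab})\to K(\LCA_F)$ is an equivalence.
\end{enumerate}
Statements \textup{(2)} and \textup{(3)} hold for every localizing invariant,
and \textup{(1)} for every one that commutes with countable products of exact
categories.
\end{thmann}

See Theorems \ref{thm_algebraic} and \ref{thm_main}. It remains to compute
$K(\LCA_{F,ab})$. A \emph{place} $v$ of $F$ will be an isomorphism class of
dense embeddings $F\to F_v$ into a local field, that is, a non-discrete locally
compact field. If $F_v$ is non-archimedean, we write $\cO_v$ for its valuation
ring and $\kappa(v)$ for its residue field. The restricted product of the
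groups $K_n(F_v)$ with respect to the $K_n(\cO_v)$ is in general not the
answer. The reason is that distinct places can be so close to each other that
they share a lattice.

\begin{defann}
A \emph{cluster} $b$ is a finite non-empty set $\Sigma_b$ of non-archimedean
places, together with a subfield $\kappa_b$ of the ring
$\prod_{v\in\Sigma_b}\kappa(v)$. Let $B_b\subseteq\prod_{v\in\Sigma_b}\cO_v$ be
the preimage of $\kappa_b$.

An \emph{adelic datum} $(S,\bb)$ is a finite set $S$ of places and a set $\bb$
of clusters such that $S$ and the $\Sigma_b$ are pairwise disjoint, and every
$a\in F$ lies in $B_b$ for all but finitely many $b\in\bb$.
\end{defann}

Write $\partial_v\colon K_n(F_v)\to K_{n-1}(\kappa(v))$ for the residue map, and
for $\alpha\in\prod_vK_n(F_v)$ put
\[
\partial_b\alpha:=\sum_{v\in\Sigma_b}
\operatorname{tr}_{\kappa(v)/\kappa_b}\partial_v\alpha_v\in K_{n-1}(\kappa_b).
\]

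\begin{thmann}
Suppose $F$ is not algebraic over a finite field. Then
\[
K(\LCA_{F,ab})\simeq\colim_{(S,\bb)}\;\prod_{v\in S}K(F_v)\times
\prod_{b\in\bb}G(B_b),
\]
where $G$ is the $K$-theory of finitely generated modules. For $n\geq1$,
\[
K_n(\LCA_{F,ab})\cong\left\{\alpha\in\prod_vK_n(F_v)\;\middle|\;
\begin{array}{l}
\alpha\text{ is supported on the places of an adelic}\\
\text{datum }(S,\bb)\text{ with }\partial_b\alpha=0\text{ for all }b\in\bb
\end{array}\right\}.
\]
\end{thmann}

See Theorem \ref{thm_blocks}, which also gives the groups for $n\leq0$. Over a
global field almost all clusters are trivial and the usual restricted product
comes back. Over $\bQ(t)$ there are already classes in $K_1$ that are non-units
at infinitely many places (Example \ref{ex_Qt}). The computation has the
following consequences for class field theory.

\begin{thmann}
\leavevmode
\begin{enumerate}
\item For every global field, $K_1(\LCA_F)\cong\bA_F^{\times}/F^{\times}$.
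\item For a local field of positive characteristic, $K(\LCA_F)\simeq K(F)$,
with no continuity assumption. For a local field of characteristic zero, the
assumption cannot be dropped: $K(\LCA_F)$ is the sum of $K(F)$ and
$2^{2^{\aleph_0}}$ copies of $K(\mathbb{C})$.
\item If $F$ is a finitely generated field that is neither finite nor global,
then for every non-trivial finite abelian extension $E/F$ the norm
$K_1(\LCA_E)\to K_1(\LCA_F)$ has uncountable cokernel.
\end{enumerate}
\end{thmann}

See Theorems \ref{thm_agree} and \ref{thm_norm}. Thus, among finitely generated
fields, $K_1(\LCA_F)$ satisfies the reciprocity law only for the finite and the
global ones. The method also computes Quillen's $K$-theory of $\LCA_R$ for every
commutative algebra $R$ over a global field, so we work in that generality. We
do not treat other rings, and we make no claim about Clausen's variant of the
category.

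Some words on the method. Removing compact and discrete modules by two Eilenberg
swindles goes back to \cite{Cla}. The plan of \S\ref{sec_main}, and the use of
Carlsson's product theorem in \S\ref{sec_blocks}, follow \cite{AB,BHR}. Over a
number field, however, an adelic block is a family of vector spaces over the
completions, with lattices over their valuation rings. Over a general field the
local components need not be semisimple, and each lattice is stable only under a
subring of $F$ that varies with the prime. D\'evissage along these subrings
produces the clusters. Algebraic extensions of $\bF_p$ have no places at all and
need a separate argument, given in the appendix. The inverse limit appearing
there resembles Efimov's formula for morphisms of localizing motives
\cite{Efi}, which we do not use.

\section{Preparations}

Rings are commutative, unital and discrete. ``Almost all'' means all but
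finitely many. The category $\LCA_R$ of locally compact Hausdorff $R$-modules is
quasi-abelian \cite{HS}, \cite[\S1]{AB}. Its admissible monics are the closed
embeddings, its admissible epics are the open surjections, and its epimorphisms
are the maps with dense image. Pontryagin duality exchanges compact and discrete
modules. We work in a fixed universe.

A localizing invariant \cite{BGT} of an exact category $\sE$ is its value on the
bounded derived $\infty$-category $D^b(\sE)$. Such invariants are additive. By
the Eilenberg swindle they vanish on the category $\Mod_R$ of discrete modules
and on the category of compact modules. Besides Quillen's localization,
resolution and d\'evissage theorems \cite{Qui}, we use the following facts.

\begin{enumerate}
\item[(K1)] \cite[Theorem 12.1]{Kel} Let $\sC$ be a full subcategory of an
idempotent complete exact category $\sE$, closed under extensions and summands.
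\begin{enumerate}
\item Suppose that for every admissible epic $X\to Z$ with $Z\in\sC$ there is a
map $Y\to X$ such that $Y\to Z$ is an admissible epic of $\sC$. Then
$D^b(\sC)\to D^b(\sE)$ is fully faithful.
\item Suppose that $\sC$ is closed under admissible quotients and every object of
$\sE$ has an admissible monic to an object of $\sC$. Then
$D^b(\sC)\simeq D^b(\sE)$.
\end{enumerate}
The dual statements hold as well.
\item[(K2)] $K$ commutes with filtered colimits of exact categories, and
noetherian abelian categories have no negative $K$-groups \cite{Sch}.
\item[(K3)] $K$ commutes with arbitrary products of exact categories \cite{Car},
\cite[Theorem 1.2]{KW}.
\end{enumerate}

A quasi-abelian category $\sE$ has a \emph{right heart} $\sH$; see
\cite[\S1.2]{Schn} for the dual notion. It is the heart of a bounded
$t$-structure on $D^b(\sE)$, and $D^b(\sE)\simeq D^b(\sH)$. Its objects are the
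complexes $[V\to W]$ in degrees $0,1$ given by epimorphisms of $\sE$, and such an
object is the kernel of $V\to W$ in $\sH$. The subcategory $\sE\subseteq\sH$ is
closed under extensions and quotients and has the induced exact structure.

\begin{lemma}\label{lem_heart}
Let $q\colon\sE\to\sB$ be an exact functor from a quasi-abelian to an abelian
category. Suppose that
\begin{enumerate}
\item[(a)] $q$ preserves epimorphisms,
\item[(b)] $q$ is essentially surjective, and
\item[(c)] every morphism $qV\to qW$ has the form $q(s)^{-1}q(f)$ for some
diagram $V\xrightarrow{f}W'\xleftarrow{s}W$ in $\sE$ with $q(s)$ invertible.
\end{enumerate}
Let $\sN\subseteq\sH$ consist of the objects $[V\to W]$ for which $qV\to qW$ is
invertible. Then $\sN$ is a Serre subcategory, $\sH/\sN\simeq\sB$, and $D^b(\sB)$
is the quotient of $D^b(\sE)$ by the thick subcategory generated by $\sN$.
\end{lemma}

\begin{proof}
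By (a) the functor $D^b(\sE)\to D^b(\sB)$ sends $\sH$ into $\sB$. So $q$ extends
to an exact functor on $\sH$, with kernel $\sN$. The induced functor
$\sH/\sN\to\sB$ is exact and faithful, and therefore reflects isomorphisms. It is
essentially surjective by (b), and full on objects of $\sE$ by (c).

Let $X=[V\to W]$ and choose $U\in\sE$ with $qU\cong qX$. The composite
$qU\to qV$ lifts to a map $U\to V$ in $\sH/\sN$, which factors through $X$ by
faithfulness. The resulting map $U\to X$ is invertible. Hence every object of
$\sH/\sN$ comes from $\sE$, and $\sH/\sN\simeq\sB$. Finally, $D^b(\sH/\sN)$ is
the quotient of $D^b(\sH)$ by the complexes with cohomology in $\sN$
\cite[Theorem 3.2]{Miy}.
\end{proof}

\section{Basic structure results}

From now on $k$ is $\bQ$ or $\bF_p(t)$, and $\cO$ is $\bZ$ or $\bF_p[t]$
accordingly. A field that is not algebraic over a finite field contains such a
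$k$, and it is global if and only if it is finite over $k$. We write $w$ for
places of $k$, $k_w$ for the completions, $\infty$ for the infinite place and
$\bA$ for the ad\`eles of $k$. For finite $w$ let $\cO_w\subset k_w$ be the
valuation ring and $\pi_w\in\cO$ a generator of the corresponding prime.

For $k=\bQ$ the results of this section are essentially in \cite{AB,BHR}. For
related structure theory see Levin \cite{Lev} and Cornulier \cite{Cor}. We give
proofs that work in both characteristics. Minimizing an index, as in the next
proof, is an idea from Willis' theory of tidy subgroups \cite{Wil}.

\begin{lemma}\label{lem_infty}
Every $V\in\LCA_k$ has a decomposition $V\cong k_\infty^{s}\oplus V'$, where
$V'$ contains a compact open $\cO$-submodule.
\end{lemma}

\begin{proof}
An $\cO$-linear map of $k$-vector spaces is $k$-linear, so it suffices to
decompose $V$ over $\cO$. For $k=\bQ$ this is the classical structure theorem
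for locally compact abelian groups. Let $k=\bF_p(t)$.

\step{1} The identity component of $V$ is divisible and killed by $p$, so it is
zero and $V$ has compact open subgroups $L$. Choose $L_0$ for which
$s(L):=\dim_{\bF_p}(L+tL)/L$ takes its minimal value $s$. Put
\[
L_{n+1}:=L_n+tL_n\quad(n\geq0),\qquad L_{n-1}:=L_n\cap t^{-1}L_n\quad(n\leq0).
\]
Multiplication by $t$ induces maps $L_n/L_{n-1}\to L_{n+1}/L_n$, surjective for
$n\geq0$ and injective for $n\leq0$. So all these quotients have dimension at
most $s$. On the other hand $\dim L_{n+1}/L_n=s(L_n)$ for $n\geq0$ and
$\dim L_n/L_{n-1}=s(L_n)$ for $n\leq0$. By minimality all the maps are bijective.

Now $M:=\bigcup L_n$ is an open and $C:=\bigcap L_n$ a compact $\cO$-submodule.
The filtration of $M/C$ by the $L_n/C$ is exhaustive and complete and defines
the topology, and $t$ shifts its graded pieces isomorphically. Hence
$M/C\cong\bF_p((t^{-1}))^s=k_\infty^s$.

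\step{2} The dual of $M/C$ is an open divisible submodule of $M^\vee$. It is
therefore a retract as an abstract $\cO$-module, and the retraction is
continuous since it is the identity on an open subgroup. Thus
$M\cong k_\infty^s\oplus C$. By divisibility the projection $M\to k_\infty^s$
extends $\cO$-linearly to $V$, and the extension is continuous as $M$ is open.
Its kernel $V'$ contains $C$ as an open submodule.
\end{proof}

Call a $k$-module \emph{standard} if it is isomorphic to a restricted product
$\rprod_w(V_w,\Lambda_w)$, where $V_w$ is a finite-dimensional $k_w$-vector space
for every $w$, and $\Lambda_w\subseteq V_w$ is an $\cO_w$-lattice of full rank
for finite $w$.

\begin{lemma}\label{lem_standard}
\leavevmode
\begin{enumerate}
\item Morphisms of standard modules are the families of $k_w$-linear maps
$f_w\colon V'_w\to V_w$ with $f_w\Lambda'_w\subseteq\Lambda_w$ for almost all $w$.
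\item In $\LCA_k$ there are no non-zero morphisms from compact to standard, from
standard to discrete, or from compact to discrete modules.
\item A closed embedding of standard modules has a standard cokernel. A short
sequence of standard modules is exact if and only if it is exact on all $V_w$ and
on almost all $\Lambda_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $w\neq w'$ choose $a\in k$ with $|a|_w<1<|a|_{w'}$. Since $a^nx\to0$ for
$x\in V'_w$, any morphism $V'_w\to V_{w'}$ is zero. As $\bigoplus V'_w$ is dense
in the restricted product and $k$ is dense in $k_w$, a morphism is a family of
$k_w$-linear maps. The lattice condition holds because $\prod\Lambda'_w$ has
compact image. The converse is clear.

(2) Neither $V_w$ nor a discrete $k$-space has a non-zero compact $k$-subspace.
An open $k$-subspace of a standard module contains every $V_w$ and is closed, so
it is everything.

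(3) The image of a closed embedding $f$ is the closure of $\bigoplus f_wV'_w$,
which is $\rprod(f_wV'_w,f_wV'_w\cap\Lambda_w)$. The cokernel is the restricted
product of the $V_w/f_wV'_w$ with respect to the images of the $\Lambda_w$. By (1)
an isomorphism identifies almost all lattices, and the criterion follows.
\end{proof}

\begin{theorem}\label{thm_structure}
Let $R$ be a $k$-algebra. Every $V\in\LCA_R$ has a largest compact submodule
$V^c$ and a smallest open submodule $V^o$. They are functorial and can be
computed over $k$. We have $V^c\subseteq V^o$, and $V^o/V^c$ is standard as a
$k$-module. If $R$ is a field, then
\[V\cong V^c\oplus V^o/V^c\oplus V/V^o.\]
\end{theorem}

\begin{proof}
Write $V=k_\infty^s\oplus V'$ as in Lemma \ref{lem_infty}, with $C\subseteq V'$ a
compact open $\cO$-submodule. Put
\[
V^c:=\bigcap_{0\neq a\in\cO}aC,\qquad V^o:=k_\infty^s\oplus kC.
\]
These are a compact and an open $k$-subspace. Let $\bar C:=C/V^c$. The submodules
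$a\bar C$ are open, hence of finite index, and intersect in zero. By compactness
\[
\bar C\cong\varprojlim_a\bar C/a\bar C=\prod_{w\neq\infty}\Lambda_w,\qquad
\Lambda_w:=\varprojlim_n\bar C/\pi_w^n\bar C.
\]
Each $\Lambda_w$ is a complete torsion-free $\cO_w$-module with
$\Lambda_w/\pi_w\Lambda_w$ finite, so it is free of finite rank. Thus
$kC/V^c=k\otimes_\cO\bar C=\rprod(\Lambda_w[1/\pi_w],\Lambda_w)$, and $V^o/V^c$ is
standard.

By Lemma \ref{lem_standard}(2), $V^c$ is the largest compact and $V^o$ the
smallest open $k$-subspace. So both are functorial in $\LCA_k$, and in particular
$R$-stable. Over a field, discrete spaces are projective in $\LCA_R$ because a
linear section is automatically continuous. By duality compact spaces are
injective. This gives the splitting.
\end{proof}

We define $\LCA_{R,ab}$ by the conditions $V^c=0$ and $V^o=V$. So the adelic
blocks are the $R$-modules that are standard over $k$. They are closed under
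extensions, being characterized by the vanishing of all maps from compact and to
discrete modules.

\begin{lemma}\label{lem_finite}
If $V=V^o$ and $U\subseteq V$ is a closed submodule, then $\dim_kU/U^o<\infty$.
\end{lemma}

\begin{proof}
Over $k$ we have $U\cong U^o\oplus D$ with $D$ discrete, and
$V=k_\infty^s\oplus kC$ as above. Put $D_0:=D\cap(k_\infty^s\oplus C)$, so that
$D=kD_0$. As $C$ is compact, the projection $D_0\to k_\infty^s$ has finite kernel
and discrete image. The kernel is zero because $D_0$ is torsion-free over $\cO$.
A discrete $\cO$-submodule of $k_\infty^s$ has rank at most $s$, so
$\dim_kD\leq s$.
\end{proof}

\section{$K$-theory of adelic blocks}\label{sec_blocks}

Let $R$ be a $k$-algebra. A \emph{place} of $R$ is an isomorphism class of
homomorphisms $R\to R_v$ to a local field with dense image. Clusters and adelic
data are defined as in the introduction. The closure of $k$ in $R_v$ is a
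completion $k_w$, and $R_v$ is finite over it; we write $v\mid w$.

For a cluster $b$, the ring $B_b$ is a one-dimensional noetherian local ring with
residue field $\kappa_b$ and total ring of fractions $\prod_{v\in\Sigma_b}R_v$.
Let $\Lat(B_b)$ be the exact category of finitely generated $B_b$-modules without
non-zero finite submodules. By the dual of (K1b), $K(\Lat(B_b))\simeq G(B_b)$. For
a datum $d=(S,\bb)$ put
\[
\sC_d:=\prod_{v\in S}\mathsf{Vect}_{fd}(R_v)\times\prod_{b\in\bb}\Lat(B_b).
\]
Write $(S,\bb)\leq(S',\bb')$ if $S\subseteq S'$ and, for each $b\in\bb$, either
$\Sigma_b\subseteq S'$, or there is $b'\in\bb'$ such that
$\Sigma_b\subseteq\Sigma_{b'}$ and the projection maps $B_{b'}$ into $B_b$. We
then have an exact functor $\sC_d\to\sC_{d'}$, given by passing to the ring of
fractions in the first case and by restriction of scalars in the second. These
functors are compatible with the restricted product functors
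\begin{equation}\label{eq_rprod}
\sC_d\longrightarrow\LCA_R,\qquad((V_v),(M_b))\longmapsto\bigoplus_{v\in S}V_v
\oplus\rprod_b\,(M_b\otimes_{B_b}\operatorname{Frac}B_b,\,M_b).
\end{equation}
The ring $R$ acts continuously here because each of its elements preserves almost
all $M_b$. We will see that \eqref{eq_rprod} takes values in adelic blocks.

We first work over one place $w$ of $k$. Let $\sV_w$ be the category of
$R\otimes_kk_w$-modules of finite dimension over $k_w$. Its simple objects are the
fields $R_v$ with $v\mid w$. By d\'evissage,
\begin{equation}\label{eq_Vw}
K(\sV_w)\simeq\bigoplus_{v\mid w}K(R_v).
\end{equation}

Now let $w$ be finite and let $A\subseteq R$ be an $\cO$-subalgebra. Let
$\sL_w(A)$ be the exact category of pairs $(V,\Lambda)$, with $V\in\sV_w$ and
$\Lambda$ an $A$-stable $\cO_w$-lattice in $V$. Call $v\mid w$
\emph{$A$-integral} if $A$ maps into $\cO_v$. Its \emph{centre} is the kernel
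$\fp$ of $A\to\kappa(v)$, and $A/\fp$ is a finite field. Given a finite set $P$ of
$A$-integral places over $w$, group its members according to their centre $\fp$.
With $\kappa_b:=A/\fp$, embedded diagonally, each group is a cluster $b$. Put
$B_P:=\prod_bB_b$ and $\Lat(B_P):=\prod_b\Lat(B_b)$. Then $B_P$ is a finite
$\cO_w$-algebra, $A$ maps to it, and $B_P[1/\pi_w]=\prod_{v\in P}R_v$. So
$M\mapsto(M[1/\pi_w],M)$ is an exact functor $\Lat(B_P)\to\sL_w(A)$.

\begin{lemma}\label{lem_local}
The map $\colim_PK(\Lat(B_P))\to K(\sL_w(A))$ is an equivalence.
\end{lemma}

\begin{proof}
\step{1} Consider triples $(V,M,\varphi)$, where $V\in\sV_w$, $M$ is an
$A\otimes_\cO\cO_w$-module finitely generated over $\cO_w$, and
$\varphi\colon M[1/\pi_w]\cong V$ is an isomorphism of such modules. They form a
noetherian abelian category, in which $\sL_w(A)$ consists of the triples with $M$
torsion-free. Let $\sM$ be the full subcategory of quotients of objects of
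$\sL_w(A)$. It is closed under finite sums and subquotients, hence abelian. By
the dual of (K1b), $K(\sL_w(A))\simeq K(\sM)$.

The triples with $V=0$ form a Serre subcategory $\sM_0\subseteq\sM$ of finite
length. Every morphism in $\sV_w$ preserves given lattices after multiplication
by a power of $\pi_w$. Hence $\sM/\sM_0$ is the full subcategory of $\sV_w$ on the
objects that admit an $A$-stable lattice. It is closed under subquotients. An
element of $R_v$ that preserves a lattice is integral, so the simple objects of
$\sM/\sM_0$ are the $R_v$ with $v$ $A$-integral.

\step{2} We claim that every simple object of $\sM_0$ is $A/\fp$, where $\fp$ is
the centre of an $A$-integral place. Such an object is a subquotient of some
$(V,\Lambda)$. After intersecting $\Lambda$ with a composition series of $V$, we
may assume $V=R_v$ with $v$ $A$-integral. The elements of the centre $\fp$ of $v$
are topologically nilpotent on $\Lambda$, so they annihilate every simple
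subquotient. This proves the claim. Conversely each such $A/\fp$ occurs, as a
subquotient of $(R_v,\cO_v)$.

\step{3} Every finitely generated $B_P$-module is a quotient of a free one, so it
defines an object of $\sM$. Localization and d\'evissage give a map of fiber
sequences
\[
\begin{array}{ccccc}
\bigoplus_{b}K(\kappa_b)&\longrightarrow&G(B_P)&\longrightarrow&
\bigoplus_{v\in P}K(R_v)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
K(\sM_0)&\longrightarrow&K(\sM)&\longrightarrow&K(\sM/\sM_0).
\end{array}
\]
By Steps 1 and 2 and d\'evissage, the outer vertical maps become equivalences in
the colimit over $P$. Hence so does the middle one. All the abelian categories
involved are noetherian, so no negative $K$-groups occur.
\end{proof}

\begin{theorem}\label{thm_blocks}
Let $R$ be a $k$-algebra. The adelic data form a directed set, and the functors
\eqref{eq_rprod} induce an equivalence
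\[
\colim_{(S,\bb)}\;\prod_{v\in S}K(R_v)\times\prod_{b\in\bb}G(B_b)
\overset{\sim}{\longrightarrow}K(\LCA_{R,ab}).
\]
The homotopy groups are as follows.
\begin{enumerate}
\item For $n\geq1$, the maps \eqref{eq_Vw} identify $K_n(\LCA_{R,ab})$ with the
group of those $\alpha\in\prod_vK_n(R_v)$ that are supported on the places of some
datum $(S,\bb)$ with $\partial_b\alpha=0$ for all $b\in\bb$.
\item Put $e_b:=\gcd_{v\in\Sigma_b}[\kappa(v):\kappa_b]$, and let
$J\subseteq\prod_v\bZ$ consist of the families supported on the places of some
datum. There is an exact sequence
\[
0\longrightarrow\colim_{(S,\bb)}\prod_{b\in\bb}\bZ/e_b\longrightarrow
K_0(\LCA_{R,ab})\longrightarrow J\longrightarrow0.
\]
\item The negative $K$-groups vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1} A \emph{frame} $\delta$ consists of a finite set $T\ni\infty$ of places
of $k$ and of $\cO$-subalgebras $A_w\subseteq R$ for $w\notin T$, such that each
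$a\in R$ lies in almost all $A_w$. Put $\delta\leq\delta'$ if $T\subseteq T'$ and
$A_w\supseteq A'_w$ for $w\notin T'$. Intersecting subalgebras shows that the
frames form a directed set. Let
\[
\sA_\delta:=\prod_{w\in T}\sV_w\times\prod_{w\notin T}\sL_w(A_w).
\]
Forming restricted products gives an exact functor
$\colim_\delta\sA_\delta\to\LCA_{R,ab}$. By Lemma \ref{lem_standard} it is fully
faithful and reflects exactness. It is also essentially surjective. Indeed, on an
adelic block $\rprod(V_w,\Lambda_w)$ every $a\in R$ acts by a family of maps
preserving almost all $\Lambda_w$, so the stabilizers $A_w$ of the $\Lambda_w$
form a frame. Hence $K(\LCA_{R,ab})\simeq\colim_\delta K(\sA_\delta)$.

\step{2} A \emph{marking} $P$ of $\delta$ is a family of finite sets $P_w$ of
places over $w$, consisting of $A_w$-integral places for $w\notin T$. It defines
an adelic datum $d(\delta,P)$: take $S:=\bigcup_{w\in T}P_w$, and for $w\notin T$
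take the clusters obtained from $P_w$ and $A_w$ as above. The defining condition
holds because there are finitely many clusters over each $w$, and $A_w$ maps into
the ring $B_b$ of each of them.

A product of filtered colimits of abelian groups is the colimit of the products,
taken over the product of the index sets. So (K3), \eqref{eq_Vw} and Lemma
\ref{lem_local} give $\colim_PK(\sC_{d(\delta,P)})\simeq K(\sA_\delta)$. A marking
of $\delta$ is also a marking of every $\delta'\geq\delta$. The pairs
$(\delta,P)$ therefore form a directed set, the map
$(\delta,P)\mapsto d(\delta,P)$ preserves the order, and
\[
K(\LCA_{R,ab})\simeq\colim_{(\delta,P)}K(\sC_{d(\delta,P)}).
\]

\step{3} We show that every datum $d=(S,\bb)$ is dominated by some $d(\delta,P)$.
As $\cO$ is a finitely generated ring, it maps into $B_b$ for almost all $b$. For
such $b$, all places in $\Sigma_b$ lie over the same finite $w$, given by the
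kernel of $\cO\to\kappa_b$. Since $\pi_w^{-1}$ maps into almost all $B_b$, only
finitely many clusters lie over a given $w$.

Let $T$ consist of $\infty$ and the places below $S$ and below the finitely many
exceptional clusters. Let $P_w$ be the set of places of $d$ over $w$. For
$w\notin T$ let $A_w$ be the ring of all $a\in R$ that map into $B_b$ for every
$b$ over $w$. This is a marked frame. For $b$ over $w\notin T$, the places in
$\Sigma_b$ have the common centre $\fp=\ker(A_w\to\kappa_b)$, and $A_w/\fp$ maps
into $\kappa_b$. All other clusters have their places over $T$. Hence
$d\leq d(\delta,P)$.

It follows that the data are directed, that the $d(\delta,P)$ are cofinal, and
that \eqref{eq_rprod} takes values in adelic blocks. Applying (K3) to $\sC_d$
gives the equivalence, and also (3).

\step{4} The localization sequence of $B_b$ reads
\[
\bigoplus_{v\in\Sigma_b}K_{n+1}(R_v)\xrightarrow{\partial_b}K_n(\kappa_b)\to
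G_n(B_b)\to\bigoplus_{v\in\Sigma_b}K_n(R_v)\xrightarrow{\partial_b}
K_{n-1}(\kappa_b).
\]
Its boundary map is $\partial_b$ by naturality for the finite maps
$B_b\to\cO_v$. Each $\partial_v$ is surjective \cite[V.6.9.2]{Wei}. The transfer
$K_n(\kappa(v))\to K_n(\kappa_b)$ is surjective for $n\geq1$
\cite[IV.1.13]{Wei}, and it is multiplication by the degree for $n=0$. Thus
$G_n(B_b)=\ker\partial_b$ for $n\geq1$, while $G_0(B_b)$ is an extension of
$\bZ^{\Sigma_b}$ by $\bZ/e_b$. The transition functors are compatible with the
maps to the $K_n(R_v)$. Taking products and the colimit yields (1) and (2).
\end{proof}

\begin{example}\label{ex_Qt}
Let $F=\bQ(t)$. For each prime $p$ choose two distinct transcendental elements
of $\bZ_p$ congruent to $\lfloor\log p\rfloor$ modulo $p$. Sending $t$ to them
defines places $v_p,v'_p$. For $0\neq f\in\bZ[t]$ and large $p$ we have
$0<|f(\lfloor\log p\rfloor)|<p$. So every $a\in F$ is integral at $v_p$ and
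$v'_p$, with equal residues, for almost all $p$. Hence the clusters
$(\{v_p,v'_p\},\bF_p)$ form an adelic datum. The family with value $p$ at $v_p$
and $p^{-1}$ at $v'_p$ lies in $K_1(\LCA_{F,ab})$, although it is a unit at none
of these places.
\end{example}

\section{Main theorems}\label{sec_main}

Let $\Mod_{R,fd}$ be the category of $R$-modules of finite dimension over $k$. If
$R$ is a field, this is $\mathsf{Vect}_{fd}(R)$ when $R$ is global, and zero
otherwise. Cases (2) and (3) of the first theorem of the introduction are
therefore contained in the following result.

\begin{theorem}\label{thm_main}
Let $R$ be a $k$-algebra. In Quillen's $K$-theory there is a fiber sequence
\[
K(\Mod_{R,fd})\longrightarrow K(\LCA_{R,ab})\longrightarrow K(\LCA_R),
\]
whose first map is induced by $D\mapsto\bA\otimes_kD$ and whose second map is
induced by the inclusion. If $R$ is a field, the same holds for every localizing
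invariant.
\end{theorem}

\begin{proof}
Put $\sE:=\LCA_R$. Let $\sE^o\subseteq\sE^{fd}\subseteq\sE$ be the full
subcategories defined by $V=V^o$ and by $\dim_kV/V^o<\infty$. The category
$\sE^o$ is closed under extensions, and the target of an epimorphism out of an
object of $\sE^o$ lies in $\sE^o$.

\step{1} Define $q\colon\sE\to\Mod_R/\Mod_{R,fd}$ by $qV:=V/V^o$. Let
$U\to V\to W$ be a short exact sequence. The image of $V^o$ is an open submodule
of $W^o$, so it equals $W^o$. This gives an exact sequence
\[
0\to(U\cap V^o)/U^o\to U/U^o\to V/V^o\to W/W^o\to0.
\]
The first term is finite-dimensional by Lemma \ref{lem_finite}, applied to
$U\cap V^o\subseteq V^o$. So $q$ is exact.

A map with dense image is surjective on discrete quotients, which gives
condition (a) of Lemma \ref{lem_heart}. Condition (b) is clear. For (c), represent
a morphism in the Serre quotient by a diagram $V/V^o\to D\leftarrow W/W^o$ and
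compose with the projections from $V$ and $W$. We obtain a Serre subcategory
$\sN$ of the right heart $\sH$, with $\sN\cap\sE=\sE^{fd}$ and
$\sH/\sN\simeq\Mod_R/\Mod_{R,fd}$.

\step{2} We claim that $\LCA_{R,ab}\to\sE^o$ induces an equivalence in $K$. Let
$U\to V\to W$ be a short exact sequence in $\sE^o$, and let $W'\subseteq W$ be the
image of $V^c$. We have $U^c=U\cap V^c$. So $U/U^c\to V/V^c$ is a closed
embedding of adelic blocks with cokernel $W/W'$. By Lemma \ref{lem_standard}(3)
this cokernel is an adelic block, whence $W'=W^c$. Thus $V\mapsto V^c$ and
$V\mapsto V/V^c$ are exact functors on $\sE^o$. The first induces zero in $K$,
since it factors through compact modules. By additivity the second is inverse to
the inclusion.

\step{3} We show that every object of $\sN$ embeds into an object of $\sE^o$. By
(K1b) this gives
\[D^b(\sE^o)\simeq D^b(\sE^{fd})\simeq D^b(\sN).\]
Let $X=[f\colon V\to W]\in\sN$. Then $V':=f^{-1}(W^o)$ lies in $\sE^{fd}$ because
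$q(f)$ is invertible. Since $V/V'\to W/W^o$ is an admissible monic, $X$ is
contained in $V'$. So it suffices to embed an object $V\in\sE^{fd}$.

Over $k$ write $V/V^c=Y\oplus D$, with $Y$ standard and $D$ discrete of finite
dimension. This is a closed subspace of the standard module
$\hat Y:=Y\oplus(\bA\otimes_kD)$. Every $k$-linear map $D\to\hat Y$ extends
continuously to $\bA\otimes_kD$, because $\hat Y$ is a topological $\bA$-module.
The extension is unique by Lemma \ref{lem_standard}(2), because $\bA/k$ is
compact. Hence the action of $R$ extends to $\hat Y$, and $V\to\hat Y$ is a proper
map to an adelic block.

Let $\beta V$ be the Bohr compactification of $V$, that is, the dual of $V^\vee$
made discrete. It is a compact $R$-module into which $V$ injects continuously. So
$V\to\hat Y\oplus\beta V$ is proper and injective, hence a closed embedding, and
its target lies in $\sE^o$.

\step{4} Giving modules the discrete topology defines a commutative diagram
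\[
\begin{array}{ccccc}
\Mod_{R,fd}&\longrightarrow&\Mod_R&\longrightarrow&\Mod_R/\Mod_{R,fd}\\
\big\downarrow&&\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\simeq$}\\
\sN&\longrightarrow&\sH&\longrightarrow&\sH/\sN.
\end{array}
\]
Both rows give fiber sequences in Quillen's $K$-theory. Since $K(\Mod_R)=0$, we
get a fiber sequence $K(\Mod_{R,fd})\to K(\sN)\to K(\sH)$. By Steps 2 and 3 its
middle term is $K(\LCA_{R,ab})$, and its last term is $K(\LCA_R)$. The natural
exact sequence $D\to\bA\otimes_kD\to(\bA/k)\otimes_kD$ has a compact last term.
By additivity the first map is therefore induced by $D\mapsto\bA\otimes_kD$.

\step{5} Let $R$ be a field. To repeat Step 4 for an arbitrary localizing
invariant, we need both rows to give exact sequences of derived categories. For
the top row this is clear by semisimplicity. For the bottom row, by Lemma
\ref{lem_heart} and Step 3, it suffices that $D^b(\sE^{fd})\to D^b(\sE)$ is fully
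faithful.

Let $V\to Z$ be an admissible epic with $Z\in\sE^{fd}$. Choose an $R$-subspace of
$V/V^o$ mapping isomorphically onto $Z/Z^o$, and let $V'$ be its preimage in $V$.
Then $V'\in\sE^{fd}$ is open in $V$ and surjects onto $Z$. The kernel lies in
$\sE^{fd}$ since $q$ is exact. Now (K1a) applies.
\end{proof}

\begin{corollary}\label{cor_K1}
For every $k$-algebra $R$,
\[
K_1(\LCA_R)\cong\operatorname{coker}\Big(\bigoplus_{\fm}(R/\fm)^\times
\longrightarrow K_1(\LCA_{R,ab})\Big),
\]
where $\fm$ runs over the maximal ideals with $[R/\fm:k]<\infty$, and
$(R/\fm)^\times$ maps diagonally to the places with kernel $\fm$.
\end{corollary}

\begin{proof}
By d\'evissage $K(\Mod_{R,fd})\simeq\bigoplus_\fm K(R/\fm)$. The map from its
$K_0$ to $K_0(\sV_\infty)$ is injective, because the composition factors of the
non-zero module $k_\infty\otimes_kR/\fm$ are places with kernel $\fm$. Now use the
long exact sequence of Theorem \ref{thm_main}.
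\end{proof}

\begin{example}
Neither $\overline{\bF}_p(t)$ nor a field of characteristic zero and cardinality
greater than $2^{\aleph_0}$ embeds into a local field. For these fields
$K(\LCA_F)=0$. For $F=\overline{\bQ}$ all places are complex, and $K(\LCA_F)$ is
the direct sum of one copy of $K(\mathbb{C})$ for each of them.
\end{example}

\section{Agreement theorems}

\begin{theorem}\label{thm_agree}
\leavevmode
\begin{enumerate}
\item Let $F$ be a global field. Then $K_n(\LCA_{F,ab})$ is the restricted product
of the $K_n(F_v)$ with respect to the $K_n(\cO_v)$. The action of the id\`eles on
$\bA_F$ induces an isomorphism $\bA_F^\times/F^\times\cong K_1(\LCA_F)$.
\item Let $F$ be a local field, regarded as a discrete field. Then
\[K(\LCA_F)\simeq K(F)\oplus\bigoplus_IK(\mathbb{C}),\]
where $I$ is empty in positive characteristic and has cardinality
$2^{2^{\aleph_0}}$ in characteristic zero.
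\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $S_0$ be a finite non-empty set of places containing the archimedean ones.
The ring of $S_0$-integers is finitely generated. Given a datum $(S,\bb)$, it
therefore maps into $B_b$ for almost all $b$. If moreover
$\Sigma_b\cap S_0=\varnothing$, it surjects onto $\prod_{v\in\Sigma_b}\kappa(v)$.
So almost all clusters have the form $(\{v\},\kappa(v))$. The data consisting of
a finite set $S$ and these clusters for all $v\notin S$ are thus cofinal, and
Theorem \ref{thm_blocks} gives the restricted product. The automorphism of $\bA_F$
defined by an id\`ele $a$ has the components $a_v$. Corollary \ref{cor_K1}
completes the proof.

(2) The field $F$ is not global, so $K(\LCA_F)\simeq K(\LCA_{F,ab})$. Let $v$ be a
non-archimedean place. An element of $F^\times$ that is an $n$-th power for
infinitely many $n$ is a unit at $v$. Also $F\not\subseteq\cO_v$, since otherwise
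$F$ would embed into $\kappa(v)$. These two facts exclude $F=\mathbb{R}$ and
$F=\mathbb{C}$.

If $F$ is non-archimedean, the first fact applies to all units of its valuation
ring $\cO_F$. These generate $\cO_F$ as a ring, so $\cO_F\subseteq\cO_v$, and
hence $F\cap\cO_v=\cO_F$. As $F$ is complete and dense in $F_v$, the place $v$ is
the tautological one.

The only local field with a real place is $\mathbb{R}$, where this place is
unique. A local field of characteristic zero has transcendence degree
$2^{\aleph_0}$ over $\bQ$, so it has $2^{2^{\aleph_0}}$ complex places. In every
case there is at most one non-archimedean place. So the data without clusters are
cofinal, and Theorem \ref{thm_blocks} gives $\bigoplus_vK(F_v)$.
\end{proof}

\begin{remark}
The condition $\partial_b\alpha=0$ is what lets one multiply local norm residue
symbols over a general field. A finite abelian extension of $F$ descends to a
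finite \'etale Galois cover of a finitely generated subring, and this subring maps
into almost all $B_b$. For these $b$, the product of the symbols of the
$\alpha_v$ over $v\in\Sigma_b$ is the Frobenius of $\kappa_b$ raised to the power
$\partial_b\alpha$. So for $\alpha\in K_1(\LCA_{F,ab})$ the product over all
places is finite once it is taken cluster by cluster.
\end{remark}

For a finite extension $E/F$, restriction of scalars defines the \emph{norm}
$K_1(\LCA_E)\to K_1(\LCA_F)$. The reciprocity law would say that its cokernel is
$\Gal(E/F)$ whenever $E/F$ is abelian.

\begin{theorem}\label{thm_norm}
Let $F$ be a finitely generated field that is neither finite nor global, and let
$E/F$ be a non-trivial finite abelian extension. Then the norm
$K_1(\LCA_E)\to K_1(\LCA_F)$ has uncountable cokernel.
\end{theorem}

\begin{proof}
\step{1} By Theorems \ref{thm_main} and \ref{thm_blocks}, $K_1(\LCA_F)$ lies
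between $\bigoplus_vF_v^\times$ and $\prod_vF_v^\times$, and likewise for $E$.
Under \eqref{eq_Vw}, restriction of scalars induces the local norms
$N\colon(E\otimes_FF_v)^\times\to F_v^\times$. So
$\bigoplus_vF_v^\times/\operatorname{im}N$ is a subquotient of the cokernel. By
local class field theory the summand at $v$ is the decomposition group of $v$. It
suffices to find uncountably many places that do not split completely in $E$.

\step{2} Choose $k$ such that $F/k$ is separable. It has transcendence degree
$r\geq1$. Choose a finitely generated subring $A$ with fraction field $F$, \'etale
over a polynomial subring $\cO[x_1,\dots,x_r]$, whose normalization in $E$ is
finite \'etale over $A$. By the Chebotarev density theorem for schemes of finite
type over $\bZ$ \cite{Ser}, there is a maximal ideal $\fp$ of $A$ whose Frobenius
in $\Gal(E/F)$ is non-trivial.

Let $w$ be the place below $\fp$, and let $L/k_w$ be the unramified extension with
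residue field $A/\fp$. By Hensel's lemma, every lift of $(x_i\bmod\fp)_i$ to
$\cO_L^r$ extends to an $\cO$-algebra map $A\to\cO_L$ lifting $A\to A/\fp$. Since
$k$ is countable, uncountably many lifts are algebraically independent over $k$.
For these the map is injective and extends to $F\to L$. The closure of the image
contains $k_w$ and has residue field $A/\fp$, so it is $L$. As $\Gal(L/k_w)$ is
finite, we obtain uncountably many places, all with non-trivial Frobenius.
\end{proof}

\appendix
\section{Algebraic extensions of finite fields}

Let $F$ be algebraic over $\bF_p$. Choose finite subfields
$\bF_p=F_0\subseteq F_1\subseteq\cdots$ with union $F$, repetitions allowed.

Let $\sT$ be the abelian category of sequences $Q_0\to Q_1\to\cdots$ in which
$Q_j$ is an $F_j$-vector space and $Q_j\to Q_{j+1}$ is $F_j$-linear with finite
kernel and cokernel. Let $\sT_f$ be the Serre subcategory where all $Q_j$ are
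finite, and $\sT_s$ the full subcategory where all maps are surjective.

Given $Q\in\sT$, we can choose inductively a subobject $N\in\sT_f$ such that
$N_{j+1}$ and the image of $Q_j$ span $Q_{j+1}$. Then $Q/N\in\sT_s$. So every
object maps to an object of $\sT_s$ by an isomorphism of $\sT/\sT_f$. Moreover $Q$
embeds into the object of $\sT_s$ with terms $Q_j\oplus\bigoplus_{i>j}N_i$, whose
transition maps send $N_{j+1}$ into $Q_{j+1}$ and are the identity on the other
$N_i$. Hence $D^b(\sT_s)\simeq D^b(\sT)$ by (K1b).

\begin{lemma}\label{lem_towers}
Let $K$ be a localizing invariant that commutes with countable products of exact
categories. Then $K(\sT/\sT_f)\simeq\Sigma\varprojlim_jK(F_j)$, with the transfers
as transition maps.
\end{lemma}

\begin{proof}
Put $\Pi:=\prod_j\mathsf{Vect}_{fd}(F_j)$.

\step{1} Let $Z\colon\Pi\to\sT_f$ send $(M_j)$ to the sequence with terms $M_j$
and zero maps. For $Q\in\sT_f$, let $Q^{\geq n}\subseteq Q$ be obtained by
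replacing the terms in positions $<n$ by zero. There is a natural exact sequence
in $\sT_f$,
\[
0\to\bigoplus_{n\geq1}Q^{\geq n}\to\bigoplus_{n\geq0}Q^{\geq n}\to
Z((Q_j)_j)\to0.
\]
The middle term is the sum of $Q$ and the left term. By additivity, $Z$ and
$Q\mapsto(Q_j)_j$ are inverse equivalences in $K$.

\step{2} For a finite $F_n$-space $M$, let $M\langle n\rangle\in\sT_s$ be the
sequence $M=\dots=M\to0\to\cdots$ with $M$ in the positions $0,\dots,n$. For
$Q\in\sT_s$, put $M_n:=\ker(Q_n\to Q_{n+1})$, and let $Q^{(n)}$ have the terms
$Q_{\max(j,n)}$. There is a natural exact sequence
\[
0\to\bigoplus_{n\geq0}M_n\langle n\rangle\to\bigoplus_{n\geq0}Q^{(n)}\to
\bigoplus_{n\geq0}Q^{(n+1)}\to0.
\]
It lies in $\sT_s$, since at each position almost all summands have a bijective
transition map. The middle term is the sum of $Q$ and the right term. So the exact
functors $Q\mapsto(M_n)_n$ and $(M_n)_n\mapsto\bigoplus M_n\langle n\rangle$ are
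inverse equivalences in $K$. Thus $K(\sT)\simeq K(\sT_s)\simeq K(\Pi)$.

\step{3} Consider the exact sequence
\[
0\to Z((M_n)_n)\to\bigoplus_{n\geq0}M_n\langle n\rangle\to
\bigoplus_{n\geq1}M_n\langle n-1\rangle\to0.
\]
It shows that $K(\sT_f)\to K(\sT)$ corresponds to the endomorphism $1-\sigma$ of
$K(\Pi)$, where $\sigma(M)_j$ is $M_{j+1}$ regarded as an $F_j$-space.

If $Q$ surjects onto an object of $\sT_f$, then so does a subobject of $Q$ with
finite terms, which we can choose inductively. By (K1a) and
\cite[Theorem 3.2]{Miy}, $K(\sT/\sT_f)$ is therefore the cofiber of $1-\sigma$ on
$K(\Pi)\simeq\prod_jK(F_j)$. This cofiber is $\Sigma\varprojlim_jK(F_j)$.
\end{proof}

\begin{theorem}\label{thm_algebraic}
For every localizing invariant, $K(\LCA_F)\simeq K(\sT/\sT_f)$. If $K$ commutes
with countable products of exact categories, then
$K(\LCA_F)\simeq\Sigma\varprojlim_jK(F_j)$.
\end{theorem}

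\begin{proof}
\step{1} Every $V\in\LCA_F$ has exponent $p$ and hence a compact open subgroup
$L$. So it has chains $L_0\subseteq L_1\subseteq\cdots$ in which $L_j$ is a compact
open $F_j$-subspace, for instance $L_j=F_jL$. Put $qV:=(V/L_j)_j\in\sT/\sT_f$. Any
two chains are contained in a third, and a morphism maps any chain into some
chain. So $q$ is a well-defined functor.

Intersecting a chain with a closed subspace and projecting it to the quotient
shows that $q$ is exact. It preserves epimorphisms, since a map with dense image
is surjective modulo open subgroups. We now check (b) and (c) of Lemma
\ref{lem_heart}.

\step{2} Let $Q\in\sT_s$, with projections $\pi_j\colon Q_0\to Q_j$. Define
\[
\Gamma(Q):=\{\varphi\in\Hom_{\bF_p}(F,Q_0)\mid\pi_j\varphi\text{ is
$F_j$-linear for all }j\},
\]
with the topology of pointwise convergence and the action
$(a\varphi)(x):=\varphi(ax)$ of $F$. The subgroup
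$L_j:=\{\varphi\mid\pi_j\varphi(1)=0\}$ is an open $F_j$-subspace. If
$\varphi\in L_j$ and $a\in F_i$ with $i\geq j$, then
$\pi_i\varphi(a)=a\pi_i\varphi(1)=0$, so $\varphi(a)$ lies in the finite group
$\ker\pi_i$. Hence $L_j$ is compact and $\Gamma(Q)\in\LCA_F$.

We claim that evaluation at $1$ maps $\Gamma(Q)$ onto $Q_0$. For $x\in Q_0$, let
$\Phi_n(x)$ be the set of additive maps $\varphi\colon F_n\to Q_0$ with
$\varphi(1)=x$ and $\pi_j\varphi$ $F_j$-linear for all $j\leq n$. This set is
finite, because $\pi_n\varphi$ is determined by $x$. We show by induction that it
is non-empty for all $x$; the case $n=0$ is clear.

Choose a basis of $F_{n+1}$ over $F_n$ that contains $1$. For each basis element
$e$ choose $x_e\in Q_0$ with $\pi_{n+1}x_e=e\,\pi_{n+1}x$, taking $x_1=x$, and
choose $\varphi_e\in\Phi_n(x_e)$. Define
$\varphi(\sum a_ee):=\sum\varphi_e(a_e)$. Then $\pi_j\varphi$ is $F_j$-linear for
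$j\leq n$, and $\pi_{n+1}\varphi(a)=a\,\pi_{n+1}x$ for all $a\in F_{n+1}$. So
$\varphi\in\Phi_{n+1}(x)$.

An inverse limit of non-empty finite sets is non-empty, which proves the claim.
Consequently $\Gamma(Q)/L_j\cong Q_j$ and $q\Gamma(Q)\cong Q$. This gives (b).

\step{3} A morphism $qV\to qW$ is represented by a diagram
$(V/L_j)_j\to Q\leftarrow(W/L'_j)_j$ in $\sT$ whose second arrow is invertible
modulo $\sT_f$. We may assume $Q\in\sT_s$. The first arrow gives a continuous map
$f_0\colon V\to Q_0$ such that $\pi_jf_0$ is $F_j$-linear for all $j$. Then
$x\mapsto(a\mapsto f_0(ax))$ is a morphism $V\to\Gamma(Q)$ in $\LCA_F$ that
induces this arrow. The same applies to $W$, and (c) follows.

\step{4} Let $f\colon V\to W$ have dense image, with $q(f)$ invertible. Then the
preimage of a compact open subgroup of $W$ is compact. So $f$ is proper, and
therefore an open surjection with compact kernel. Hence the category $\sN$ of
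Lemma \ref{lem_heart} is the category of compact $F$-vector spaces.

These are injective in $\LCA_F$, so $D^b(\sN)\to D^b(\LCA_F)$ is fully faithful
by the dual of (K1a). Thus $K(\sN)\to K(\LCA_F)\to K(\sT/\sT_f)$ is a fiber
sequence, and $K(\sN)=0$. Lemma \ref{lem_towers} gives the second assertion.
\end{proof}

\begin{corollary}
If $F$ is an infinite algebraic extension of $\bF_p$, then
\[
K_0(\LCA_F)\cong\Gal(F/\bF_p)/\mathrm{Frob}^{\bZ},\qquad
K_{2i}(\LCA_F)\cong\varprojlim_jK_{2i-1}(F_j)\quad(i\geq1),
\]
and all other $K$-groups of $\LCA_F$ vanish.
\end{corollary}

\begin{proof}
By (K3) and Theorem \ref{thm_algebraic} there are Milnor sequences
\[
0\to{\varprojlim}^1K_n(F_j)\to K_n(\LCA_F)\to\varprojlim K_{n-1}(F_j)\to0.
\]
For $n\geq1$ the groups $K_n(F_j)$ are finite, and they vanish if $n$ is even. The
tower $K_0(F_j)$ is isomorphic to the tower of subgroups $m_j\bZ\subseteq\bZ$,
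where $m_j=[F_j:\bF_p]$. Its limit is zero and its $\varprojlim^1$ is
$(\varprojlim\bZ/m_j)/\bZ$.
\end{proof}

\end{document}
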